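# A short proof that prewhitened HAC tests break down in finite samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preinerstorfer gave four conditions on the design matrix under which a test based on a prewhitened kernel covariance estimator has size one, size at least one half, or zero infimal power. We give a short, self-contained proof that derives all four cases from one almost sure expansion of the errors. We also give a short proof that the conditions hold for almost every design, and remove several hypotheses from that result.

## 1. Setting and results

### The test

Let $Y\sim N(\mu,\sigma^2\Sigma)$ with $\mu\in\mathfrak M=\operatorname{span}X$, where $X\in\mathbb R^{n\times k}$ has rank $k$, $1\le k<n$ and $n>2$. The matrix $\Sigma$ ranges over a set $\mathfrak C$ of positive definite matrices. We assume that $\mathfrak C$ contains all AR(1) correlation matrices $\Lambda(\rho)=(\rho^{|i-j|})$, $|\rho|<1$.

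Given $R\in\mathbb R^{q\times k}$ of rank $q\ge1$ and $r\in\mathbb R^q$, we test $\mu\in\mathfrak M_0=\{X\beta:R\beta=r\}$ against $\mu\in\mathfrak M_1=\mathfrak M\setminus\mathfrak M_0$. With $x_t'$ the $t$-th row of $X$, put
$$\hat\beta(y)=(X'X)^{-1}X'y,\qquad Ly=R\hat\beta(y),\qquad \hat u=y-X\hat\beta(y),\qquad v_t=\hat u_tx_t .$$

Fix an integer $1\le p\le n/(k+1)$ and let $N=n-p$. For $0\le l\le p$ let $V_l=(v_{p+1-l},\dots,v_{n-l})\in\mathbb R^{k\times N}$, and stack $V_1,\dots,V_p$ into $V_*\in\mathbb R^{kp\times N}$. Prewhitening and recolouring give
$$(A_1,\dots,A_p)=V_0V_*'(V_*V_*')^{-1},\qquad Z=V_0-\sum_{l=1}^pA_lV_l,\qquad B=R(X'X)^{-1}\Big(I-\sum_{l=1}^pA_l\Big)^{-1}Z .$$
The covariance estimator is
$$\Omega(y)=\tfrac nN\,BKB',\qquad K=\big(\kappa((i-j)/M)\big)_{i,j=1}^N,$$
with $K=I$ if $M=0$. The kernel $\kappa$ is even and continuous, satisfies $\kappa(0)=1$, vanishes at infinity, and makes $K$ positive definite for every $M>0$.

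The bandwidth is $M=c\,\alpha^\gamma$, where $c,\gamma>0$ are constants and $\alpha\ge0$ follows one of three rules. Below, $\omega\in[0,\infty)^k\setminus\{0\}$ is a weight vector. No tuning constant depends on $y$ or $X$.

* **Fixed bandwidth:** $\alpha=1$.
* **Andrews–Monahan (AM) [1]:** $\alpha=\sum_i\lambda_if(\hat\rho_i)/\sum_i\lambda_i$, where $f(x)$ is $4x^2/(1-x^2)^2$ or $4x^2/(1-x)^4$, and
$$\hat\rho_i=\frac{\sum_{t=2}^NZ_{it}Z_{i,t-1}}{\sum_{t=1}^{N-1}Z_{it}^2},\qquad \hat\sigma_i^2=\frac{\sum_{t=2}^N(Z_{it}-\hat\rho_iZ_{i,t-1})^2}{N-1},\qquad \lambda_i=\frac{\omega_i\hat\sigma_i^4}{(1-\hat\rho_i)^4}.$$
As in [6], $1-\hat\rho_i^2$ counts as a divisor for either choice of $f$.
* **Newey–West (NW) [4]:** for an integer $d\ge1$, weights $w(i)\ge0$ with $w(0)=1$, and $\zeta=Z'\omega$,
$$\alpha=\Big(\frac{\sum_{i,j}|i-j|^dw(i-j)\zeta_i\zeta_j}{\phi(\zeta)}\Big)^2,\qquad \phi(\zeta)=\sum_{i,j}w(i-j)\zeta_i\zeta_j .$$

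Let $D$ be the set of $y$ at which $\Omega(y)$ is defined and invertible. (In [6], $y\in D$ is written $g^*_{\kappa,M,p}(y,X,R)\ne0$.) The test statistic is
$$T(y)=(Ly-r)'\Omega(y)^{-1}(Ly-r)\quad\text{on }D,\qquad T(y)=0\quad\text{off }D.$$
Fix $C\in(0,\infty)$ and let $\pi(\mu,\sigma,\Sigma)=\Pr(T(Y)\ge C)$. Put $S(y)=T(y+\mu_0)$ for $\mu_0\in\mathfrak M_0$; we show below that $S$ does not depend on $\mu_0$. Finally, let $e_\pm=((\pm1)^t)_{t=1}^n$.

### The theorems

**Theorem 1** (Preinerstorfer [6, Theorem 4.2]). *Let $e\in\{e_+,e_-\}$. The following hold for all $\mu_0\in\mathfrak M_0$ and $\sigma>0$.*

1. *If $e\in D$ and $S(e)>C$, then $\sup_{\Sigma\in\mathfrak C}\pi(\mu_0,\sigma,\Sigma)=1$.*
2. *If $e\in D$ and $S(e)<C$, then $\inf_{\Sigma\in\mathfrak C}\pi(\mu_0,\sigma,\Sigma)=0$. Moreover, the test is biased, and*
$$\inf_{\mu_1\in\mathfrak M_1}\inf_{\Sigma\in\mathfrak C}\pi(\mu_1,\sigma,\Sigma)=0,\qquad \inf_{\tau>0}\inf_{\Sigma\in\mathfrak C}\pi(\mu_1,\tau,\Sigma)=0\ \text{ for every }\mu_1\in\mathfrak M_1. \tag{1}$$
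3. *If $e\in D$, $S(e)=C$ and $S$ is differentiable at $e$, then $\sup_{\Sigma\in\mathfrak C}\pi(\mu_0,\sigma,\Sigma)\ge\frac12$.*
4. *If $D\ne\emptyset$, $e\in\mathfrak M$ and $Le\ne0$, then $\sup_{\Sigma\in\mathfrak C}\pi(\mu_0,\sigma,\Sigma)=1$.*

For the genericity statement, write $D_X$ and $S_X$ to show the design. If $\operatorname{rank}X<k$, set $D_X=\emptyset$ and $S_X=0$. Let $\iota=1$ for the AM rule and $\iota=0$ otherwise. We consider two affine spaces $\mathcal X$ of designs, each with its Lebesgue measure.

* **(F) Free designs:** $\mathcal X=\mathbb R^{n\times k}$, $e\in\{e_+,e_-\}$, and $n\ge k(p+1)+p+\iota$.
* **(I) Designs with intercept:** $\mathcal X$ consists of the matrices with first column $e_+$. Here $k\ge2$, $e=e_-$, and $n\ge k(p+1)+p+(p\bmod2)+\iota$.

**Theorem 2.** *In both settings, $e\in D_X$ for almost every $X\in\mathcal X$. Suppose also that the bandwidth is fixed or that $\kappa$ is differentiable almost everywhere. Then, for every $C>0$, almost every $X\in\mathcal X$ satisfies the hypothesis of one of cases 1–3 of Theorem 1 at $e$.*

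If the first column of $X$ is $e_+$, then $Le_+$ is the first column of $R$. When that column is nonzero, case 4 therefore applies whenever $D\neq\emptyset$. This remark and Theorem 2 together contain [6, Proposition 4.5].

### Previous work and what is new

All references to [6] are to its May 2015 version.

The proof of Theorem 1 in [6] has three layers.

* It constructs explicit polynomials describing $D$ and verifies the axioms of the general theory of Preinerstorfer and Pötscher [7] (Lemmas 3.9, 3.10 and B.1 of [6]).
* It obtains cases 1 and 2 from Corollary 5.17 of [7], and case 4 from Theorem 5.19 of [7].
* It treats case 3 separately, using limits of rescaled projected covariance matrices, their square roots, and a subsequence of orthogonal factors.

I know of no later proof that shortens this. The size-one theorem of Pötscher and Preinerstorfer [5, Theorem 3.1] again rests on [7] and needs an everywhere defined estimator. Its extension to partially defined estimators is restricted to $q=1$.

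This paper contributes two things.

**A direct proof of Theorem 1.** We start the AR(1) recursion one step before the sample and divide by its initial value. The errors then take the form $e+\varepsilon H_\varepsilon$, where $H_\varepsilon$ converges almost surely to a symmetric vector with a density on $\mathbb R^n$. Each case follows in a few lines. Beyond calculus and linear algebra, we use only bounded convergence and the fact that a nonzero polynomial vanishes only on a null set.

**A shorter proof of a stronger genericity theorem.** For data-dependent bandwidths, [6] assumes that $\kappa$ is $C^1$ off a finite set. In setting (I) it also needs one of the following:

* $\kappa$ has compact support and, for NW, $p$ is odd and $\omega_i>0$ for some $i>1$;
* the function $X\mapsto S_X(e_-)$ is not identically $C$ on $\{X:e_-\in D_X\}$.

For the quadratic spectral kernel emphasized in [1], this leaves open one exceptional critical value. Theorem 2 needs neither condition.

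Several ideas are borrowed. Limiting rejection probabilities under strong correlation were studied by Krämer [2] and Martellosio [3], and the concentration mechanism behind them is developed in [7, 8]. Linearizing in case 3 follows [6, 8]. The formula $BKB'$, the algebraic description of $D$, and the use of widely spaced vectors $v_t$ in Section 3 come from [6]. No result of these papers is assumed. The adjustment procedure in [6, Section 5] is a separate result and is not treated here.

## 2. Proof of Theorem 1

**Lemma 3.** *There is a polynomial $g$ with $D_X=\{y:g(y,X)\ne0\}$. On $\{g\ne0\}$, both $B$ and $\alpha$ are rational functions of $(y,X)$ without poles. The set $D$ is open, and it is either empty or has null complement. On $D$, the estimator $\Omega$ is continuous and positive definite.*

*Proof.* Since $K$ is positive definite, $\Omega$ is positive definite if $\det BB'\ne0$ and singular otherwise. So $y\in D_X$ exactly when $B$, $\alpha$ and $1/\det BB'$ are all defined.

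By Cramer's rule, these quantities are computed from $(y,X)$ by a fixed finite sequence of arithmetic operations. Write each intermediate result as an uncancelled quotient of polynomials, and let $g$ be the product of the numerators of all divisors. By induction along the sequence, no division by zero occurs if and only if $g(y,X)\ne0$.

It remains to check continuity. The matrix $K$ is continuous in $M\in[0,\infty)$, because $\kappa$ is continuous and vanishes at infinity. Hence $\Omega$ is continuous on $D$. ∎

**Invariance.** Let $\tau\ne0$ and $m\in\mathfrak M$. Replacing $y$ by $\tau y+m$ multiplies $\hat u$, $V_l$, $Z$ and $B$ by $\tau$, and leaves $A_l$ and $\alpha$ unchanged. So it preserves $D$ and multiplies $\Omega$ by $\tau^2$. Since $L\mu_0=r$, we get
$$S(\tau y+m)=\tau^{-2}(\tau Ly+Lm)'\,\Omega(y)^{-1}(\tau Ly+Lm)\qquad(y\in D), \tag{2}$$
and $S=0$ off $D$. In particular, $S$ does not depend on $\mu_0$, is continuous on $D$, and satisfies $S(\tau y)=S(y)$ for all $y$.

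**The expansion.** Write $e=(s^t)_{t=1}^n$ with $s=\pm1$. For $0<\varepsilon<1$ put $\rho=s\sqrt{1-\varepsilon^2}$. Take independent standard normal variables $\xi_0,\dots,\xi_n$ and define
$$U_0=\xi_0,\qquad U_t=\rho U_{t-1}+\varepsilon\xi_t=\rho^t\xi_0+\varepsilon\sum_{j=1}^t\rho^{t-j}\xi_j .$$
Then $U=(U_1,\dots,U_n)'\sim N(0,\Lambda(\rho))$. Define $H_\varepsilon$ by $U/\xi_0=e+\varepsilon H_\varepsilon$. Scale invariance gives
$$\pi(\mu_0,\sigma,\Lambda(\rho))=\Pr\big(S(e+\varepsilon H_\varepsilon)\ge C\big). \tag{3}$$
Since $\rho^t=s^t+O(\varepsilon^2)$, almost surely as $\varepsilon\to0$,
$$H_\varepsilon\to H=\frac1{\xi_0}\Big(\sum_{j=1}^ts^{t-j}\xi_j\Big)_{t=1}^n .$$

Given $\xi_0$, the vector $H$ is an invertible triangular transform of $(\xi_1,\dots,\xi_n)'$. It is thus conditionally a centred nondegenerate Gaussian vector. So $H$ almost surely avoids any given null set, and any nonzero linear functional of $H$ is positive or negative with probability $\frac12$ each.

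We now let $\varepsilon\to0$ in (3). In each case, an almost sure limit and bounded convergence give the result.

**Cases 1 and 2.** By continuity, $S(e+\varepsilon H_\varepsilon)\to S(e)$. So (3) tends to $1$ if $S(e)>C$, and to $0$ if $S(e)<C$.

**Case 3.** By differentiability,
$$\frac{S(e+\varepsilon H_\varepsilon)-C}{\varepsilon}\to\nabla S(e)'H .$$
By (2), $S(e+tX\hat\beta(e))=(1+t)^2C$, so $\nabla S(e)\ne0$. Hence (3) tends to $\frac12$.

**Case 4.** The set $D$ is open with null complement. So almost surely $H\in D$, and $H_\varepsilon\in D$ for small $\varepsilon$. Formula (2) with $m=e$ gives
$$\varepsilon^2S(e+\varepsilon H_\varepsilon)\to(Le)'\,\Omega(H)^{-1}Le>0 .$$
Hence $S(e+\varepsilon H_\varepsilon)\to\infty$, and (3) tends to $1$.

**Power and bias in case 2.** Let $m\in\mathfrak M$. As $(\varepsilon,m)\to(0,0)$, almost surely $U+m\to\xi_0e\in D$, and $S(\xi_0e)=S(e)<C$. Therefore
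$$\pi(\mu_0+\sigma m,\sigma,\Lambda(\rho))=\Pr\big(S(U+m)\ge C\big)\to0,$$
uniformly in $\sigma$. For the first equality in (1), fix $\sigma$ and let $m\to0$ with $Lm\ne0$. For the second, take $m=(\mu_1-\mu_0)/\sigma$ and let $\sigma\to\infty$.

Finally, if $Lm\ne0$, then (2) shows that $S(e+tm)>C$ for large $t$. Since $S$ is continuous at these points, the rejection region contains an open ball. So the size is positive while the infimal power is zero, and the test is biased. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

One construction serves both settings. It shows at once that $S_X(e)$ is nondegenerate for some design and that it is not constant in $X$.

**Lemma 4.** *In settings (F) and (I), $\sup_{X\in\mathcal X}S_X(e)=\infty$.*

*Proof.* We perturb a design that fits $e$ exactly, so that the residuals become small and widely spaced.

*Step 1: the designs.* Let $j_i=1+i(p+1)$ for $0\le i\le k$, except that in setting (I) with $p$ odd we increase $j_k$ by one. Put $J=\{j_0,\dots,j_k\}$. The gaps in $J$ exceed $p$, and the bound on $n$ gives $j_k\le n-p+1-\iota$. In setting (I), $J$ contains indices of both parities, so $e$ is not constant on $J$.

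Choose $b\in\mathbb R^k$ with $Rb\ne0$ and $b_k\ne0$. There is an $X_0\in\mathcal X$ with $X_0b=e$ whose rows in $J$ have rank $k$. Indeed, choose the first $k-1$ columns so that they and $e$ are linearly independent on $J$, and solve for the last column.

Let $E$ be the space of vectors that are supported in $J$ and, in setting (I), orthogonal to $e_+$. Since $|J|=k+1$, there is a unit vector $z_0\in E$ with $X_0'z_0=0$. None of the linear forms $z'e$ and $z_j$ ($j\in J$) vanishes identically on $E$. So there are unit vectors $z\in E$ arbitrarily close to $z_0$ at which all these forms are nonzero. For such $z$ put
$$X=(I-zz')X_0\in\mathcal X .$$
As $z\to z_0$ we have $X\to X_0$, so we may assume that the rows of $X$ in $J$ have rank $k$. Since $X'z=0$ and $e=Xb+(z'e)z$, at $y=e$ we have
$$\hat\beta=b,\qquad\hat u=(z'e)z .$$

*Step 2: prewhitening has no effect.* The vectors $v_t=\hat u_tx_t$ vanish off $J$, span $\mathbb R^k$, and sum to $X'\hat u=0$. Hence any $k$ of $v_{j_0},\dots,v_{j_k}$ form a basis.

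The matrix $V_p$ contains the first $k$ of these vectors, and each $V_l$ with $l<p$ contains the last $k$. So every $V_lV_l'$ is invertible. Since the gaps in $J$ exceed $p$, we also have $V_lV_h'=0$ for $l\ne h$. Thus all $A_l$ exist and are zero, $Z=V_0$, and $B=R(X'X)^{-1}V_0$ has rank $q$.

*Step 3: the bandwidth is defined.* For a fixed bandwidth there is nothing to check.

For AM, we have $j_k<n$, so the first and last columns of $Z$ are zero. Also, $Z$ has no zero row and no two adjacent nonzero columns. Hence $\hat\rho_i=0$ and $\hat\sigma_i^2>0$ for all $i$, and $\alpha$ is defined.

For NW, we must arrange that $\phi(Z'\omega)\ne0$. Note that $\phi=1$ at every standard basis vector. There are two cases.

* Suppose we are in setting (I) and $\omega=(\omega_1,0,\dots,0)'$. Then $Z'\omega=\omega_1(z'e)(z_{p+1},\dots,z_n)'$. The quadratic form $\phi(z_{p+1},\dots,z_n)$ is not identically zero on $E$: take $z_1=-1$, $z_{j_1}=1$ and all other entries zero. So we can choose $z$ in Step 1 to avoid its zero set as well.
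* Otherwise $\omega_i>0$ for some column $i$ that is unrestricted in $\mathcal X$. Replace $X$ by $XQ\in\mathcal X$, where $Q$ is the identity with its $i$-th column slightly perturbed. The residuals are unchanged and $v_t$ becomes $Q'v_t$. So Step 2 still applies, and $Z'\omega$ becomes $Z'Q\omega$, where $Q\omega$ ranges over a neighbourhood of $\omega$. The nonzero columns of $Z$ form a basis, so some $Z'x$ is a standard basis vector and the quadratic form $x\mapsto\phi(Z'x)$ is nonzero. Hence there are $Q$ arbitrarily close to $I$ with $\phi(Z'Q\omega)\ne0$.

*Step 4: the limit.* The designs just constructed satisfy $e\in D_X$. Let $z\to z_0$, and $Q\to I$ if $Q$ was used. Then $X\to X_0$, $\hat\beta\to b$ and $\hat u\to0$, so $B\to0$. Since $\|K\|\le\operatorname{tr}K=N$, also $\Omega\to0$. As $Rb\neq0$,
$$S_X(e)\ge\|R\hat\beta\|^2/\|\Omega\|\to\infty .\qquad∎$$

*Proof of Theorem 2.* The set $\mathcal G=\{X\in\mathcal X:e\in D_X\}$ is nonempty by Lemma 4. By Lemma 3 it is therefore open with null complement, which is the first claim.

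Let $a(X)$ be the value of $\alpha$ at $y=e$. This is a rational function on $\mathcal G$.

Suppose first that $a$ is constant, as it is for a fixed bandwidth. Then $K$ is constant, so $X\mapsto S_X(e)$ is rational on $\mathcal G$. By Lemma 4 it is not constant, so it equals $C$ only on a null set. Thus case 1 or case 2 applies to almost every $X$.

Suppose now that $a$ is not constant, so that by hypothesis $\kappa$ is differentiable almost everywhere. The gradient $\nabla a$ is rational and not identically zero, so it vanishes only on a null set. Near any other point, $a$ is one coordinate of a diffeomorphism. Hence the preimage under $a$ of a null subset of $\mathbb R$ is null.

For each $i\ge1$, the map $\alpha\mapsto i/(c\alpha^\gamma)$ is a diffeomorphism of $(0,\infty)$. So $K$ is a differentiable function of $\alpha$ outside a null set $\mathcal N\subset[0,\infty)$, which we take to contain $0$. For almost every $X\in\mathcal G$ we have $a(X)\notin\mathcal N$, and then $S_X$ is differentiable at $e$ by the chain rule. Whatever the value of $S_X(e)$, one of cases 1–3 applies. ∎

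## References

1. D. W. K. Andrews and J. C. Monahan, An improved heteroskedasticity and autocorrelation consistent covariance matrix estimator, *Econometrica* 60 (1992), 953–966.
2. W. Krämer, The power of the Durbin–Watson test for regressions without an intercept, *Journal of Econometrics* 28 (1985), 363–370.
3. F. Martellosio, Power properties of invariant tests for spatial autocorrelation in linear regression, *Econometric Theory* 26 (2010), 152–186. See [8] for corrections.
4. W. K. Newey and K. D. West, Automatic lag selection in covariance matrix estimation, *Review of Economic Studies* 61 (1994), 631–653.
5. B. M. Pötscher and D. Preinerstorfer, Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing, *Electronic Journal of Statistics* 13 (2019); arXiv:1708.08688.
6. D. Preinerstorfer, Finite sample properties of tests based on prewhitened nonparametric covariance estimators, *Electronic Journal of Statistics* 11 (2017), 2097–2167; arXiv:1409.1419.
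7. D. Preinerstorfer and B. M. Pötscher, On size and power of heteroskedasticity and autocorrelation robust tests, *Econometric Theory* 32 (2016), 261–358; arXiv:1304.1383.
8. D. Preinerstorfer and B. M. Pötscher, On the power of invariant tests for hypotheses on a covariance matrix, *Econometric Theory* 33 (2017), 1–68; arXiv:1404.1310.
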